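\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Geom}{\operatorname{Geom}}
\newcommand{\Exp}{\operatorname{Exp}}
\newcommand{\E}{\mathbb{E}}

\title{The Exact Analysis of the MultiQueue\\ in One Telescoping Sum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The MultiQueue spreads its elements at random over $n$ priority queues and serves each deletion from the better of two random queues.
Walzer and Williams showed that, over a long run of deletions, the gaps between the ranks of the $n$ minima become independent geometric random variables.
Their theorem covers all stable deletion rules that depend only on the order of the minima.

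We give a simpler proof of this theorem in full generality.
We record the state as a word that names the queue of each remaining element, so that a deletion erases a single letter.
Stationarity then comes down to one telescoping sum, a form of the balance identity known from order-independent queues.
For the related exponential-jump process, the sum becomes a single integral.
\end{abstract}

\section{Introduction}\label{sec:intro}

A priority queue shared by many threads has a bottleneck, because every deletion asks for the same element.
\emph{Relaxed} priority queues avoid it by allowing a deletion to return an element that is merely close to the minimum.
The price is measured by the \emph{rank error}, which counts the stored elements smaller than the returned one.

\paragraph{The MultiQueue.}
The MultiQueue \cite{RSD15,WSD21} is built from $n$ sequential priority queues.
A new element goes to a uniformly random one of them.
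To delete, one samples two queues, compares their minima and removes the smaller.
The $c$-MultiQueue, for real $c>1$, samples $\lfloor c\rfloor$ or $\lceil c\rceil$ queues instead, with $c$ samples on average.

\paragraph{Existing theory on the MultiQueue.}
Alistarh et al.\ \cite{AKLN17} used a potential function to bound the expected rank error by $O(n)$ over arbitrarily many deletions.
Walzer and Williams \cite{WW} then found the exact limiting distribution (Theorem~\ref{thm:main} below), and theirs is the simplest proof of it that we know.
They hide the queue of every element that is not a minimum and track only the gaps between the minima.
This requires knowing the conditional law of the hidden elements.
It also turns a deletion into a walk through transitional states, in which the affected queue skips elements and overtakes other queues.
The probability of visiting each transitional state is computed by a two-parameter induction with a case distinction, and stationarity is deduced from that.

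\paragraph{Related models in queueing theory.}
Describing a system by the ordered list of its job classes is standard for the \emph{order-independent queues} of Berezner, Kriel and Krzesinski \cite{BKK95}, which hold finitely many jobs and have Poisson arrivals.
Our weight $\Phi$ is their product form, and Lemma~\ref{lem:telescope} is an instance of their partial balance identity.
Expositions of that identity, proved by induction on the length of the list, are in \cite{GR20} and \cite[Theorem~1]{CD21}.
The $c$-MultiQueue can also be viewed as a first-come-first-served infinite bipartite matching \cite{CKW09}, for which product forms were found by Adan and Weiss \cite{AW12}; see also \cite{ABMW18}.
We are not aware of earlier work that connects either model to the MultiQueue.

\paragraph{Contribution.}
We observe that the MultiQueue is an order-independent queue with an infinite backlog, and we turn this into a short, self-contained proof of the theorem of Walzer and Williams.
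The simplification comes from keeping the information that they hide.
If we remember the queue of each element, a deletion is one elementary step and can be undone by inserting a letter somewhere in a word.
The sum over the insertion points telescopes.
No partially hidden elements, transitional states or induction over them are needed.

The whole proof is Section~\ref{sec:analysis}.
Its only outside ingredient is the convergence theorem for countable Markov chains, which is also the last step in \cite{WW}.
Sections~\ref{sec:c} and~\ref{sec:ejp} are supplements.

\section{Formal Model and Results}\label{sec:model}

We use the deletion-only model of \cite{WW} and write $[n]=\{1,\dots,n\}$.

\paragraph{The $\sigma$-MultiQueue.}
Each of the elements $x_1<x_2<\dots$ is placed in one of $n$ queues, independently and uniformly at random.
Almost surely all queues are infinite.
The minimum of a queue is its \emph{top-element}.
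Let $\sigma=(\sigma_1,\dots,\sigma_n)$ be a probability distribution on $[n]$.
Each deletion draws a fresh index $i^*\sim\sigma$ and removes the $i^*$th smallest top-element.
After $s$ deletions, $r_i^{(s)}$ denotes the rank of the $i$th smallest top-element among all remaining elements.

Put $\sigma_{\le i}=\sigma_1+\dots+\sigma_i$ and $\sigma_{\le0}=0$.
Throughout we assume
\begin{equation}
\sigma_{\le i}>\tfrac in\qquad\text{for all } i\in[n-1]. \tag{$\star$}
\end{equation}
In particular $\sigma_1>0$, and the numbers
\[
p_i:=1-\frac{i}{n\sigma_{\le i}}\qquad(i\in[n])
\]
satisfy $0<p_i<1$ for $i<n$ and $p_n=0$.

\paragraph{Independent gaps.}
Let $\Geom_1(p)$ be the distribution with mass $(1-p)^{k-1}p$ at $k=1,2,\dots$.

\begin{theorem}[Walzer and Williams \cite{WW}]\label{thm:main}
Let $\sigma$ satisfy $(\star)$.
Take independent $\delta_i\sim\Geom_1(p_i)$ for $i\in[n-1]$, and set $r_i=1+\delta_1+\dots+\delta_{i-1}$ for $i\in[n]$.
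As $s\to\infty$, the vector $(r_1^{(s)},\dots,r_n^{(s)})$ tends to $(r_1,\dots,r_n)$ in distribution.
\end{theorem}

\begin{corollary}[\cite{WW}]\label{cor:error}
The rank error of the $s$th deletion tends in distribution to $E=r_{i^*}-1$, where $i^*\sim\sigma$ is independent of $(r_1,\dots,r_n)$.
Moreover,
\[
\E[E]=\sum_{i=1}^{n-1}\frac{\sigma_{\le i}\,(1-\sigma_{\le i})}{\sigma_{\le i}-i/n}.
\]
\end{corollary}

\paragraph{The exponential-jump process.}
This continuous relative of the MultiQueue comes from \cite{AKLN17,WW}.
It has $n$ tokens on the real line.
A step draws $i^*\sim\sigma$ and advances the $i^*$th token from the left by an independent $\Exp(1)$ distance.
Let $d_i$ be the distance from the $i$th to the $(i+1)$st token from the left.

\begin{theorem}[\cite{WW}, arXiv version]\label{thm:ejp}
Under $(\star)$, the law in which $d_1,\dots,d_{n-1}$ are independent with $d_i\sim\Exp(n\sigma_{\le i}-i)$ is stationary.
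\end{theorem}

\section{A Direct Analysis Using Words}\label{sec:analysis}

Give the queues permanent names $1,\dots,n$, which we call \emph{letters}.
List the remaining elements in increasing order and replace each by the name of its queue.
This gives an infinite word, and initially its letters are independent and uniform.
Top-elements are first occurrences of letters, so $r_i^{(s)}$ is the position at which the $i$th new letter appears.
For example, with $n=3$, a deletion with $i^*=2$ acts as follows (first occurrences are underlined):
\[
\underline{2}\,2\,\underline{1}\,2\,1\,\underline{3}\,1\dots
\quad\longrightarrow\quad
\underline{2}\,2\,2\,\underline{1}\,\underline{3}\,1\dots
\]

For a word $w$, let $\mu_k(w)=\sigma_{\le i}$, where $i$ is the number of distinct letters among $w_1,\dots,w_k$.
In particular $\mu_0(w)=0$.
Then
\begin{equation}\label{eq:step}
\text{a deletion erases position $k$ of $w$ with probability }\mu_k(w)-\mu_{k-1}(w),
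\end{equation}
because this difference is $\sigma_i$ if the $i$th new letter appears at position $k$, and is $0$ if $w_k$ is a repetition.

Call a finite word \emph{complete} if it contains all $n$ letters.
The \emph{head} of an infinite word is its shortest complete prefix.
The head determines the ranks of all top-elements.

We now write down a random word $W$ that has the gaps claimed in Theorem~\ref{thm:main}.
Its first letter is uniform.
When $i\ge1$ distinct letters have been used so far, the next letter is a uniformly random unused letter with probability $p_i$, and a uniformly random used letter otherwise.
The waiting times from one new letter to the next are thus independent with laws $\Geom_1(p_1),\dots,\Geom_1(p_{n-1})$.
Since $p_n=0$, the letters after the head are independent and uniform.

\begin{theorem}\label{thm:stationary}
If $W'$ is obtained from $W$ by one deletion, then the heads of $W'$ and $W$ have the same distribution.
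\end{theorem}

For the proof, define the weight of a word $u$ of length $m$ as
\[
\Phi(u)=\prod_{k=1}^{m}\frac{1}{n\mu_k(u)}.
\]

\begin{observation}\label{obs:weight}
There is a constant $C$ such that $\Pr[W\text{ begins with }u]=C\,\Phi(u)$ for every complete word $u$.
\end{observation}

\begin{proof}
Compare the two sides position by position.
If $u_k$ repeats one of $i$ used letters, it is chosen with probability $(1-p_i)/i=1/(n\sigma_{\le i})$, which is exactly the $k$th factor of $\Phi(u)$.
If $u_k$ is the $i$th new letter, then both its probability and its factor depend on $i$ alone.
In a complete word this happens once for each $i\in[n]$.
\end{proof}

The next lemma is the only computation in the argument.

\begin{lemma}\label{lem:telescope}
Let $u$ be a word of length $m$ and let $a$ be a letter.
For $k\in[m+1]$, let $u^{a,k}=u_1\dots u_{k-1}\,a\,u_k\dots u_m$.
Then
\[
\sum_{k=1}^{m+1}\Phi(u^{a,k})\,\bigl(\mu_k(u^{a,k})-\mu_{k-1}(u^{a,k})\bigr)=\frac{\Phi(u)}{n}.
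\]
\end{lemma}

\begin{proof}
Put $T_k=\Phi(u^{a,k})\,\mu_k(u^{a,k})$ and $T_0=0$.
For $k\ge2$, the words $u^{a,k-1}$ and $u^{a,k}$ differ by a swap of positions $k-1$ and $k$, so they agree in every $\mu_j$ with $j\ne k-1$.
As $\mu_{k-1}$ cancels from the product $\Phi\cdot\mu_{k-1}$, we get
\[
\Phi(u^{a,k})\,\mu_{k-1}(u^{a,k})=T_{k-1}.
\]
This also holds for $k=1$, where both sides are $0$.
The $k$th summand is therefore $T_k-T_{k-1}$, and the sum is $T_{m+1}=\Phi(ua)\,\mu_{m+1}(ua)=\Phi(u)/n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stationary}]
Fix a possible head $u$, of length $m$.
A word has head $u$ exactly when it begins with $u$.
If $W'$ begins with $u$, then the erased position was not beyond $m$, since a first occurrence cannot come after a complete prefix.
So $W'$ begins with $u$ if and only if, for some letter $a$ and some $k\in[m+1]$, the word $W$ begins with $u^{a,k}$ and position $k$ is erased.
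These events are disjoint, and every $u^{a,k}$ is complete.
By \eqref{eq:step}, Observation~\ref{obs:weight} and Lemma~\ref{lem:telescope},
\begin{align*}
\Pr[W'\text{ begins with }u]
&=\sum_{a=1}^{n}\sum_{k=1}^{m+1}C\,\Phi(u^{a,k})\,\bigl(\mu_k(u^{a,k})-\mu_{k-1}(u^{a,k})\bigr)\\
&=C\,\Phi(u)=\Pr[W\text{ begins with }u].\qedhere
\end{align*}
\end{proof}

It remains to pass from stationarity to convergence.
We use the following standard fact \cite[Theorem~1.8.3]{Norris}.
If an irreducible aperiodic Markov chain on a countable set has a stationary probability distribution $\pi$, then from any initial distribution the probability of being in state $h$ at time $s$ tends to $\pi(h)$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Both in the initial word of the MultiQueue and in $W$, the letters after the head are independent and uniform, given the head.
Reveal them only when needed.
A deletion erases a letter of the head.
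If the rest of the head is still complete, it is the new head, as its last letter still occurs only once.
Otherwise we reveal letters until the missing one appears.
Either way, nothing beyond the new head has been revealed.
The heads therefore form a Markov chain on a countable set, with the same transition probabilities for both starting words.
By Theorem~\ref{thm:stationary}, the law $\pi$ of the head of $W$ is stationary for this chain.

Let $h,h'$ be heads and let $s\ge|h|$.
Starting from $h$, with probability $\sigma_1^s$ the next $s$ deletions all erase position $1$.
They then leave a word of independent uniform letters, whose head is $h'$ with probability $n^{-|h'|}$.
So $h$ leads to $h'$ in exactly $s$ steps with positive probability for every $s\ge|h|$, and the chain is irreducible and aperiodic.

Hence the head converges in distribution to the head of $W$.
The ranks are the positions of the new letters in the head.
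In $W$ these positions start at $1$ and have independent $\Geom_1(p_i)$ increments by construction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:error}]
The $s$th deletion has rank error $r_{i^*}^{(s-1)}-1$ with $i^*$ independent of the ranks, so Theorem~\ref{thm:main} gives the convergence.
The gap $\delta_i$ has mean $1/p_i$ and contributes to $E$ exactly when $i^*>i$.
Thus $\E[E]=\sum_{i<n}(1-\sigma_{\le i})/p_i$, which is the stated sum.
\end{proof}

\section{Application to the $c$-MultiQueue}\label{sec:c}

For completeness we recall how the best-known consequence is derived in \cite{WW}.
In the $c$-MultiQueue, all samples miss the best $i$ queues with probability $\E[(1-i/n)^K]$, where $K$ is the number of samples.
We always have $K\ge1$, and $K\ge2$ with positive probability.
So for $i\in[n-1]$ this probability is below $1-i/n$, which is $(\star)$.

For $c=2$ and $x=1-i/n$ we have $\sigma_{\le i}=1-x^2$, and the $i$th summand in Corollary~\ref{cor:error} equals $(1-x^2)x^2/(x-x^2)=x+x^2$.
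Therefore
\[
\E[E]=\sum_{j=1}^{n-1}\Bigl(\frac jn+\frac{j^2}{n^2}\Bigr)=\frac56\,n-1+\frac1{6n}.
\]

\section{The Exponential-Jump Process}\label{sec:ejp}

Permanent names help here too.
Once the tokens are named, the telescoping sum turns into the fundamental theorem of calculus.
The density below is of the kind used by Pal and Pitman \cite{PP08} for Brownian particles with rank-dependent drifts.

\begin{proof}[Proof of Theorem~\ref{thm:ejp}]
Let $t_a$ be the position of the token named $a$, and let $t_{(1)}\le\dots\le t_{(n)}$ be the sorted positions.
Define
\[
V(t)=\sum_{i=1}^n\sigma_i\,t_{(i)},\qquad S(t)=\sum_{a=1}^n t_a,\qquad f(t)=e^{nV(t)-S(t)}.
\]
Summation by parts gives $f(t)=\prod_{i<n}e^{-(n\sigma_{\le i}-i)d_i}$.
We may thus regard $f$ as a function on $\mathbb R^n/\mathbb R(1,\dots,1)$, the space of configurations up to a common shift.
For each of the $n!$ orders of the tokens, the gaps are linear coordinates on this space and range over $(0,\infty)^{n-1}$.
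By $(\star)$, $f$ is a multiple of a probability density under which the gaps have the claimed law.

The function $V$ is continuous and piecewise linear.
When the positions are distinct, the partial derivative $\partial_aV(t)$ is the probability that token $a$ is the one to jump.
Writing $\mathbf e_a$ for the $a$th unit vector, one step therefore maps $f$ to the function whose value at almost every $t$ is
\begin{align*}
\sum_{a=1}^n\int_0^\infty f(t-x\mathbf e_a)\,\partial_aV(t-x\mathbf e_a)\,e^{-x}\,dx
&=e^{-S(t)}\sum_{a=1}^n\int_0^\infty e^{nV(t-x\mathbf e_a)}\,\partial_aV(t-x\mathbf e_a)\,dx\\
&=e^{-S(t)}\sum_{a=1}^n\frac{e^{nV(t)}}{n}=f(t).
\end{align*}
The boundary term at infinity vanishes because $\sigma_1>0$ forces $V(t-x\mathbf e_a)\to-\infty$ as $x\to\infty$.
\end{proof}

\section{Future Work}

Lemma~\ref{lem:telescope} uses only that $\mu_k$ ignores the order of the first $k$ letters and everything after them.
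The word description should therefore also suit MultiQueues that fill their queues unevenly or sample them along the edges of a graph, although the gaps need not stay independent there.
Our proof gives no rate of convergence, and it does not cover insertions of arbitrary elements between deletions.
Both questions were raised in \cite{WW}, and it would be interesting to know whether words make them easier.

\end{document}
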